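\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\HM}{\mathscr{H}}
\newcommand{\esym}{\E^{\mathrm{sym}}}
\newcommand{\rtp}{r_{\mathrm{tp}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On secant lines and knot energies of Menger type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strzelecki, Szuma\'nska, and von der Mosel proved that integral Menger curvature and four related energies are
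charge, minimizable, tight, and strong for all supercritical exponents. We give a short, self-contained proof
that treats the five energies together and assumes neither smoothness nor injectivity of the curves. Each
energy bounds the mean oscillation of the secant line, viewed as a function of two parameters. This function
is therefore H\"older continuous, which yields both regularity and self-avoidance. The quantitative theorems on
inscribed polygons and on Hausdorff distance follow as well.

\medskip
\centerline{Mathematics Subject Classification (2020): 49Q10, 53A04, 57K10}
\end{abstract}

\section{Introduction}\label{sec:1}

A knot energy is meant to select well-shaped representatives of knot types. For this it has to keep strands
apart and to stop knotted parts of a curve from shrinking to a point. We work with O'Hara's formulation of these
requirements \cite{ohara}, in the setting of Strzelecki, Szuma\'nska, and von der Mosel \cite{SSM}.

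A \emph{loop} is a $1$-periodic Lipschitz map $\gamma\colon\R\to\R^3$ with $|\gamma'|=1$ a.e.\ whose image, also
denoted by $\gamma$, contains the origin and has Hausdorff measure $\HM^1(\gamma)=1$. Loops may have
self-intersections. We write $\cC$ for the set of loops and $d_\gamma(s,t):=\dist(s-t,\Z)$. A knot type is an
ambient isotopy class containing a simple smooth loop.

\begin{definition}[\textbf{Properties of knot energies}]\label{def:properties}
A functional $\F\colon\cC\to(-\infty,\infty]$ is
\begin{enumerate}
\item[(i)] \emph{charge} if it is finite on simple smooth loops, and $\F(\gamma_i)\to\infty$ whenever simple loops
$\gamma_i$ converge uniformly to a curve that is not simple;
\item[(ii)] \emph{minimizable} if it attains its infimum over the loops of each knot type;
\item[(iii)] \emph{tight} if $\F(\gamma_i)\to\infty$ whenever the $\gamma_i$ contain arcs $A_i$ of a fixed non-trivial knot
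type in balls $B_i$ whose radii tend to zero;\footnote{As usual, the knot type of an arc $A$ in a closed ball $B$ is
that of the pair $(B,A)$, where $A$ meets $\partial B$ exactly in its endpoints. It is trivial if a
homeomorphism of $B$ carries $A$ onto a chord.}
\item[(iv)] \emph{strong} if each set $\{\F\le E\}$, $E<\infty$, meets only finitely many knot types.
\end{enumerate}
\end{definition}

The energies considered here originate in the work of Gonzalez and Maddocks \cite{GM}. For distinct points
$x,y,z\in\gamma$ let $R(x,y,z)\in(0,\infty]$ be their circumradius, and put
\[
\varrho(x,y):=\inf_{z}R(x,y,z),\qquad \varrho_G(x):=\inf_{y,z}R(x,y,z).
\]
Let $\rtp(x,y)$ be the radius of the circle that touches $\gamma$ at $x$ and passes through $y$. Each energy is a
$k$-fold integral
\begin{equation}\label{energy}
\F(\gamma)=\int_\gamma\cdots\int_\gamma g^p\;d\HM^1\cdots d\HM^1 ,
\end{equation}
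with $k$ and $g$ as in the following table. It is scale invariant for $p=k$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c|c|c}
$\F$ & $\M_p$ & $\I_p$ & $\U_p$ & $\E_p$ & $\esym_p$\\ \hline
$k$ & $3$ & $2$ & $1$ & $2$ & $2$\\
$1/g$ & $R(x,y,z)$ & $\varrho(x,y)$ & $\varrho_G(x)$ & $\rtp(x,y)$ & $\sqrt{\rtp(x,y)\,\rtp(y,x)}$\\
earlier estimates & \cite{triple} & \cite{double} & \cite{single} & \cite{tp} & \cite{kampschulte}
\end{tabular}
\end{center}

This note gives a simpler proof of the main theorem of \cite{SSM}, which is Theorem 2.1 together with
Corollary 2.3 there.

\begin{theorem}[\textbf{Strzelecki, Szuma\'nska, von der Mosel}]\label{thm:main}
For every $p>k$, each of the five energies \eqref{energy} is charge, minimizable, tight, and strong.
\end{theorem}

The difficulty is to show that loops of bounded energy are uniformly $C^{1,\alpha}$ and uniformly bi-Lipschitz.
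In \cite{SSM} this is taken, energy by energy, from the five works in the last row of the table; see also the
survey \cite{survey}. The shortest alternative that we know is due to Blatt and Reiter \cite{BR-tp,BR-menger},
who treat families containing $\E_p$ and $\M_p$, respectively. They assume that the curve is injective and $C^1$,
bound a fractional Sobolev norm of $\gamma'$, and apply Campanato's argument \cite{campanato} to $\gamma'$. The
bi-Lipschitz bound then needs a second energy estimate, obtained by scaling and compactness for pairs of arcs.

We apply Campanato's argument instead to the \emph{secant map} $L$, which assigns to $(s,t)$ the unoriented
direction of $\gamma(t)-\gamma(s)$. Each energy controls the mean oscillation of $L$ on every square in the
parameter plane, whether or not it meets the diagonal. For $\M_p$, $\I_p$, and $\U_p$ this is just the law of
sines. Hence $L$ is H\"older continuous. Near the diagonal this is the regularity of $\gamma$, and away from the
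diagonal it is self-avoidance. A single energy estimate thus suffices, and no initial regularity is needed. This is
the content of Section~\ref{sec:2}. Theorem~\ref{thm:main} follows in Section~\ref{sec:3}, where isotopies are
obtained by adding a contraction to the identity. In Section~\ref{sec:4} the same isotopies give the quantitative
Theorems 4.1 and 4.4 of \cite{SSM}, without the necklaces of cones and the polygonal moves used there. We rely only on
textbook facts such as the area formula, Fatou's lemma, and the Arzel\`a--Ascoli theorem.

Several ingredients have a history. Angles between secants are estimated by Menger curvature already in
\cite{double,triple}. Blatt observed that $1/(2\rtp)$ is the speed of the oriented secant map
\cite[Section 5]{volkmann}; this is used there, and by D\"ohrer and Dohmen \cite{DD}, to obtain sharp lower bounds
for tangent-point energies. The reduction of self-avoidance to chords perpendicular to the curve appears in
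\cite[Section 4]{SSM} and \cite{BR-tp,BR-menger}. Displacements with small Lipschitz constant are a standard source
of isotopies, used for curvature energies in \cite[Section 4]{KSM}. For other stability theorems for knot types
see \cite{DS,BGRM}. What we have not found in the literature is the oscillation estimate for $L$ on all squares,
and its use for regularity and self-avoidance at once.

\subsection{Open problems}

For the scale-invariant exponent $p=k$ our oscillation bound no longer decays like a power, and the questions of
\cite[Section 1.1]{SSM} about that case are not addressed here. Neither are the separate results of \cite{SSM} on
unknot detection, global minimizers, and the average crossing number. Round circles are now known to be the unique
minimizers of $\E_p$ and $\M_p$ for $p>k$; see \cite{volkmann,DD,DoS}. We do not know whether this also holds for
$\esym_p$.

\section{Secant lines, regularity, and self-avoidance}\label{sec:2}

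\begin{definition}[\textbf{Controlled loops}]\label{def:controlled}
Let $\ell>0$ and $\alpha\in(0,1]$. A loop $\gamma$ is \emph{$(\ell,\alpha)$-controlled} if it is of class $C^1$ and
\begin{align}
|\gamma'(s)-\gamma'(t)|&\le\tfrac14\big(|s-t|/\ell\big)^\alpha &&\text{for } |s-t|\le\ell,\label{A}\\
|\gamma(s)-\gamma(t)|&\ge\tfrac12\min\{d_\gamma(s,t),\ell\} &&\text{for all } s,t.\label{B}
\end{align}
\end{definition}

Such a loop is simple by \eqref{B}. Condition \eqref{A} alone implies
\begin{equation}\label{height}
\langle\gamma'(t),\gamma'(s)\rangle\ge\tfrac34\quad\text{and}\quad
|\gamma(t)-\gamma(s)|\ge\tfrac34|t-s|\qquad\text{for }|t-s|\le\ell .
\end{equation}
In particular the periodic function $\langle\gamma(\cdot),\gamma'(s)\rangle$ increases strictly on
$[s-\ell,s+\ell]$, so $\ell<\frac12$.

Throughout this section $\F$ is one of the five energies, $p>k$, and $\gamma\in\cC$ satisfies $\F(\gamma)\le E$ with
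$0<E<\infty$. We set
\[
\lambda:=E^{-1/(p-k)},\qquad
\alpha:=\begin{cases}1-k/p&\text{if }\F\ne\esym_p,\\ \frac23(1-2/p)&\text{if }\F=\esym_p.\end{cases}
\]

\begin{theorem}[\textbf{A priori estimate}]\label{thm:apriori}
The loop $\gamma$ is $(c\lambda,\alpha)$-controlled, where $c\in(0,1)$ depends only on $\alpha$.
\end{theorem}

Call a parameter $s$ \emph{good} if $\gamma'(s)$ exists and is a unit vector, and $\gamma(t)\ne\gamma(s)$ for all
$t\notin s+\Z$. Since $\HM^1(\gamma)=1=\int_0^1|\gamma'|$, the area formula shows that almost every parameter is good,
and that \eqref{energy} may be computed as an integral over $[0,1]^k$.

For $a\in\R^3\setminus\{0\}$ let $[a]$ be the orthogonal projection onto $\R a$. In the operator norm,
\begin{equation}\label{sine}
\big\|[a]-[b]\big\|=\sin\angle(a,b)=\frac{\dist(a,\R b)}{|a|}\le\frac{|a-b|}{|a|}.
\end{equation}
The secant map is the symmetric, doubly periodic function
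\[
L(s,t):=[\gamma(t)-\gamma(s)],
\]
which is defined and continuous on an open set of full measure. For good $s$ and $t\in s+\Z$ we put
$L(s,t):=[\gamma'(s)]$. Because lines carry no orientation, \emph{the path $L(s,\cdot)$ is then continuous on $\R$}.
It is locally Lipschitz off $s+\Z$.

For distinct points $x=\gamma(s)$, $y=\gamma(t)$, $z=\gamma(u)$, the law of sines reads
\begin{equation}\label{law}
\|L(s,t)-L(s,u)\|=\frac{|y-z|}{2R(x,y,z)}=\frac{|y-z|}{|x-z|}\,\|L(t,s)-L(t,u)\|.
\end{equation}
If $t$ is good, we may divide by $|t-u|$ and let $u\to t$ to obtain
\begin{equation}\label{speed}
\|\partial_tL(s,t)\|=\frac1{2\rtp(y,x)}=\frac{\|L(t,s)-L(t,t)\|}{|x-y|}.
\end{equation}

\begin{lemma}[\textbf{Mean oscillation}]\label{lem:mean}
Let $I,J\subset\R$ be any two intervals of the same length $h\le1$. Then the mean value of
\[
\theta=\theta(s,t,u):=\|L(s,t)-L(s,u)\|
\]
over $I\times J\times J$ is at most $2(h/\lambda)^\alpha$.
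\end{lemma}

\begin{proof}
For a cube $Q\subset\R^k$ of side $h$ and $1\le q\le p$, H\"older's inequality gives
\begin{equation}\label{holder}
\frac1{|Q|}\int_Q(hg)^q\le\big(h^{p-k}E\big)^{q/p}=(h/\lambda)^{q(1-k/p)} .
\end{equation}
It suffices to estimate $\theta$ when $s$ is good and $x=\gamma(s)$, $y=\gamma(t)$, $z=\gamma(u)$ are distinct.

\smallskip\noindent\emph{The energies $\M_p$, $\I_p$, $\U_p$, $\E_p$.} By \eqref{law} and \eqref{speed}, respectively,
\[
\theta\le\frac h{R(x,y,z)}\le\frac h{\varrho(x,y)}\le\frac h{\varrho_G(x)}
\qquad\text{and}\qquad
\theta\le\int_J\frac{dv}{\rtp(\gamma(v),x)} .
\]
In each case the claim follows from \eqref{holder} with $q=1$.

\smallskip\noindent\emph{The energy $\esym_p$.} Exchanging $t$ and $u$ if necessary, we have
$\|L(s,t)-L(s,s)\|\ge\theta/2$. For $v$ between $t$ and $u$ put $w:=\gamma(v)$ and
\[
\psi(v):=\max\big\{0,\ \theta/2-\|L(s,v)-L(s,t)\|\big\}.
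\]
This function is continuous and locally Lipschitz off $s+\Z$, with $\psi(t)=\theta/2$ and $\psi(u)=0$. By the
triangle inequality and \eqref{speed}, for almost every $v$,
\[
\psi(v)\le\|L(s,v)-L(s,s)\|=\frac{|x-w|}{2\rtp(x,w)},\qquad
|\psi'(v)|\le\|\partial_vL(s,v)\|=\frac1{2\rtp(w,x)} .
\]
Integrating over the interval between $t$ and $u$, we find
\begin{equation}\label{square}
\theta^2=4\big(\psi(t)^2-\psi(u)^2\big)\le8\int\psi\,|\psi'|\,dv\le2\int|x-w|\,g(x,w)^2\,dv .
\end{equation}
Comparing both $L(s,t)$ and $L(s,u)$ with $L(s,v)$ by \eqref{sine} gives $\theta\,|x-w|\le|y-w|+|w-z|\le h$.
Therefore
\[
\theta^3\le2h\int_Jg(x,\gamma(v))^2\,dv .
\]
By \eqref{holder} with $q=2$, the mean of $\theta^3$ is at most $2(h/\lambda)^{3\alpha}$. Jensen's inequality
finishes the proof.
\end{proof}

The energy plays no further role in this section. The next proof is Campanato's dyadic argument \cite{campanato}.
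We use the maximum norm $|\cdot|_\infty$ on $\R^2$.

\begin{lemma}[\textbf{H\"older continuity of secants}]\label{lem:holder}
The map $L$ extends continuously to $\R^2$. There is $c=c(\alpha)\in(0,1)$ such that, with $\ell:=c\lambda$,
\begin{equation}\label{L}
\|L(\xi)-L(\xi')\|\le\tfrac18\big(|\xi-\xi'|_\infty/\ell\big)^\alpha\qquad\text{for all }\xi,\xi'\in\R^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=I\times J$ be a square of side $h\le1$. Changing one variable at a time, we see from Lemma~\ref{lem:mean} and
the symmetry of $L$ that the mean of $\|L(\xi)-L(\xi')\|$ over $Q\times Q$ is at most $4(h/\lambda)^\alpha$. So the
means of $L$ over $Q$ and over any subsquare of side $h/2$ differ by at most $16(h/\lambda)^\alpha$.

For $j\ge0$ let $L_j(\xi)$ be the mean of $L$ over the square with centre $\xi$ and side $2^{-j}$. We have shown that
\[
\|L_{j+1}(\xi')-L_j(\xi)\|\le16\,(2^{-j}/\lambda)^\alpha\qquad\text{if }|\xi-\xi'|_\infty\le2^{-j-2}.
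\]
Summing a geometric series, we find that the $L_j$ converge uniformly to a periodic map $\bar L$. Moreover, for such
$\xi,\xi'$, both $\bar L(\xi)$ and $\bar L(\xi')$ lie within $16(1-2^{-\alpha})^{-1}(2^{-j}/\lambda)^\alpha$ of
$L_j(\xi)$. Taking $j$ as large as possible gives
\[
\|\bar L(\xi)-\bar L(\xi')\|\le C(\alpha)\big(|\xi-\xi'|_\infty/\lambda\big)^\alpha
\]
for $|\xi-\xi'|_\infty\le\frac14$. After doubling $C(\alpha)$, this holds for $|\xi-\xi'|_\infty\le\frac12$, and then
for all $\xi,\xi'$ by periodicity. Where $\gamma(s)\ne\gamma(t)$, the map $L$ is continuous, so
$\bar L(s,t)=L(s,t)$. Letting $t\to s$ gives $\bar L(s,s)=L(s,s)$ for good $s$. Finally choose $c$ with
$C(\alpha)c^\alpha\le\frac18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
\emph{Step 1. Regularity.} Fix a good $s$, and consider $f(t):=\langle\gamma(t),\gamma'(s)\rangle$ on
$I:=[s-\ell,s+\ell]$. By \eqref{L} we have $\|L(a,b)-L(s,s)\|<1$ for $a,b\in I$, so no chord of $\gamma(I)$ is
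perpendicular to $\gamma'(s)$. In other words, $f(a)=f(b)$ implies $\gamma(a)=\gamma(b)$.

We claim that $f$ is injective. Otherwise $f(a)=f(b)$ for some $a<b$ in $I$, and by periodicity we may take
$b\le a+1$. Every value of $f$ on $[a,b)$, except possibly the largest and the smallest, is then attained at least twice
there. But the value at a good parameter is attained only once. So $[a,b)$ contains at most two good parameters,
which is absurd.

Since $f'(s)=1$, the function $f$ is increasing. Thus for good $t\in I$ the unit vectors $\gamma'(s)$ and $\gamma'(t)$
make an angle of at most $\pi/2$, and
\[
|\gamma'(s)-\gamma'(t)|\le\sqrt2\,\|L(s,s)-L(t,t)\|\le\tfrac14\big(|s-t|/\ell\big)^\alpha .
\]
Hence $\gamma'$ agrees almost everywhere with a continuous function. So $\gamma$ is $C^1$ and satisfies \eqref{A} and
\eqref{height}, and $L(t,t)=[\gamma'(t)]$ for all $t$.

\smallskip\noindent\emph{Step 2. Self-avoidance.} Fix a good $s$, and let $t$ minimize $|\gamma(t)-\gamma(s)|$ over
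$[s+\ell,s+1-\ell]$. The minimum $\rho$ is positive. By \eqref{height} and the density of good parameters, \eqref{B}
follows once we show $\rho\ge\ell/2$.

If $t$ is an endpoint, then $\rho\ge\frac34\ell$ by \eqref{height}. Otherwise $\gamma(t)-\gamma(s)$ is perpendicular to
$\gamma'(t)$, that is, $\|L(s,t)-L(t,t)\|=1$. Replace the second argument of both terms by $u:=t+\ell\in(s,s+1)$. Each
term moves by at most $\frac18$, by \eqref{L}. Using \eqref{sine} and \eqref{height} we obtain
\[
\frac34\le\|L(s,u)-L(t,u)\|\le\frac{|\gamma(s)-\gamma(t)|}{|\gamma(u)-\gamma(t)|}\le\frac{4\rho}{3\ell},
\]
so $\rho\ge\frac9{16}\ell$.
\end{proof}

\section{Charge, minimizable, tight, and strong}\label{sec:3}

\begin{theorem}[\textbf{Criterion}]\label{thm:criterion}
Let $\F\colon\cC\to(-\infty,\infty]$ be bounded below and finite on simple smooth loops. Suppose that
\begin{enumerate}
\item[\rm(i)] for each $E<\infty$ there are $\ell,\alpha$ such that all loops with $\F(\gamma)\le E$ are
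$(\ell,\alpha)$-controlled;
\item[\rm(ii)] $\F(\gamma)\le\liminf\F(\gamma_i)$ whenever simple $C^1$ loops $\gamma_i$ converge in $C^1$ to a simple
loop $\gamma$.
\end{enumerate}
Then $\F$ has all four properties of Definition \ref{def:properties}.
\end{theorem}

This contains the abstract criterion \cite[Theorem 2.1]{SSM}: the bi-Lipschitz and $C^{1,\alpha}$ bounds assumed there
give (i) for small $\ell$, and finiteness on smooth loops is understood there as well. All ambient isotopies in this
note come from the following lemma.

\begin{lemma}[\textbf{Isotopy}]\label{lem:isotopy}
Let $\gamma\in\cC$ satisfy \eqref{B}, and let $\eta\colon\R\to\R^3$ be $1$-periodic and Lipschitz with
\[
|\eta'-\gamma'|\le\tfrac14\ \text{ a.e.}\qquad\text{and}\qquad|\eta-\gamma|\le\tfrac18\ell .
\]
Then $\eta$ is a simple closed curve, ambient isotopic to $\gamma$.
\end{lemma}

\begin{proof}
Define $G$ on the simple curve $\gamma$ by $G(\gamma(s)):=\eta(s)-\gamma(s)$. Then
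\[
|G(\gamma(s))-G(\gamma(t))|\le\tfrac14\min\{d_\gamma(s,t),\ell\}\le\tfrac12|\gamma(s)-\gamma(t)| .
\]
Extend each component to $\R^3$ by McShane's formula $G_i(z):=\min_{x\in\gamma}\big(G_i(x)+\frac12|z-x|\big)$; see
\cite{mcshane}. The extended map has Lipschitz constant at most $\sqrt3/2<1$. By the contraction principle the maps
$H_\tau:=\mathrm{id}+\tau G$, $0\le\tau\le1$, are bijections of $\R^3$, and they are uniformly bi-Lipschitz. They form
an ambient isotopy with $H_1\circ\gamma=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Take any sequence of loops with bounded energy. By (i) and the Arzel\`a--Ascoli theorem, a subsequence converges in
$C^1$. The limit contains the origin, has unit speed, and satisfies \eqref{B}, so it is a simple loop. With
Lemma~\ref{lem:isotopy} we conclude:
\begin{quote}
\emph{Every sequence of loops with bounded energy has a subsequence that converges in $C^1$ to a simple loop and
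consists of loops isotopic to this limit.}
\end{quote}
Such a sequence cannot converge uniformly to a non-simple curve, so $\F$ is charge. Its members cannot have pairwise
different knot types, so $\F$ is strong. If it is a minimizing sequence within a knot type, then by (ii) the limit is
a minimizer, so $\F$ is minimizable.

The same statement shows that no knot is lost in the limit, which is how tightness is argued in \cite{SSM}. We verify
directly that an $(\ell,\alpha)$-controlled loop $\gamma$ has no knotted arc $A$ in a ball $B$ of radius less than
$\ell/4$. Pick $\gamma(s)\in A$. By \eqref{B} we have $A\subset\gamma([s-\ell,s+\ell])$, so the height
$\langle\cdot,\gamma'(s)\rangle$ is strictly monotone along $A$ by \eqref{height}.

Now straighten $A$ level by level, as in \cite[Theorem 4.10]{SSM}. A level plane strictly between the endpoints of $A$
cuts $B$ in a disc $D$. It meets $A$ in one point $a$ and the chord of $A$ in one point $b$, both interior to $D$. Map
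$D$ to itself by
\[
(1-\mu)a+\mu w\mapsto(1-\mu)b+\mu w,\qquad w\in\partial D,\quad 0\le\mu\le1,
\]
and fix the rest of $B$. Since $|a-b|\to0$ at the ends of $A$, this defines a homeomorphism of $B$ that takes $A$ to
its chord. Hence $\F$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The energies are non-negative. On a simple smooth loop $L$ is $C^1$, because near the diagonal
$L(s,t)=\big[\int_0^1\gamma'(s+\tau(t-s))\,d\tau\big]$. Such a loop is also bi-Lipschitz. By \eqref{law} and
\eqref{speed}, the functions $1/R$ and $1/\rtp$ are bounded, so all five energies are finite on it.

Condition (i) of Theorem~\ref{thm:criterion} is Theorem~\ref{thm:apriori}. In the situation of (ii), the functions $1/R$
and $1/\rtp$ converge pointwise at parameters that are distinct modulo $1$. The functions $1/\varrho$ and
$1/\varrho_G$ are suprema of values of $1/R$. So in all five cases the integrand of $\gamma$ is almost everywhere at
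most the lower limit of the integrands of the $\gamma_i$, and Fatou's lemma gives (ii).
\end{proof}

\section{Inscribed polygons and Hausdorff distance}\label{sec:4}

We finish with the two quantitative isotopy theorems \cite[Theorems 4.1 and 4.4]{SSM}. Again $\F$ is one of the five
energies, $p>k$, and $0<E<\infty$. Put $\beta:=1/(p-k)$. The constants $\delta_1,\delta_2\in(0,1)$ below depend only on
$p$ and on the choice of the energy.

\begin{theorem}[\textbf{Inscribed polygons}]\label{thm:polygon}
There is $\delta_1$ with the following property. Let $\F(\gamma)\le E$, let $0=t_1<\dots<t_{N+1}=1$ with
$t_{i+1}-t_i\le\frac12$, and put $x_i:=\gamma(t_i)$. If $|x_{i+1}-x_i|<\delta_1E^{-\beta}$ for all $i$, then the polygon
$\bigcup_{i=1}^N[x_i,x_{i+1}]$ is ambient isotopic to $\gamma$. In particular, the stick number of $\gamma$ is at most
$E^\beta/\delta_1+1$.
\end{theorem}

\begin{remark}
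The condition $t_{i+1}-t_i\le\frac12$ says that each edge replaces the shorter arc between its endpoints. It is tacit in
\cite{SSM}. Without it all vertices could lie on one tiny arc of a non-trivial knot, and the conclusion would fail.
\end{remark}

\begin{theorem}[\textbf{Nearby loops}]\label{thm:hausdorff}
There is $\delta_2$ such that any two loops $\gamma_1,\gamma_2$ with $\F(\gamma_1),\F(\gamma_2)\le E$ and with Hausdorff
distance at most $\delta_2E^{-\beta}$ are ambient isotopic.
\end{theorem}

By Theorem~\ref{thm:apriori}, the loops in both statements are $(\ell,\alpha)$-controlled with $\ell=cE^{-\beta}$.

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
Take $\delta_1:=c/2$. Then $t_{i+1}-t_i<\ell$ by \eqref{B}. Let $\eta$ be affine on each $[t_i,t_{i+1}]$ with
$\eta(t_i)=x_i$. On this interval $\eta'$ is the mean of $\gamma'$, so $|\eta'-\gamma'|\le\frac14$ by \eqref{A}. Every
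parameter in $[0,1]$ is within $\ell/2$ of some $t_i$, so $|\eta-\gamma|\le\ell/8$. Lemma~\ref{lem:isotopy} applies. For
the stick number, use $N=\lfloor E^\beta/\delta_1\rfloor+1$ intervals of equal length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hausdorff}]
Put $\kappa:=10^{-1/\alpha}$ and $\delta_2:=c\kappa/128$. By \eqref{A}, the tangent of either loop oscillates by at most
$\frac1{40}$ on arcs of length $\kappa\ell$. Choose an integer $N$ such that $h:=1/N$ lies in
$[\kappa\ell/8,\kappa\ell/4]$. The Hausdorff distance is then at most $h/16$. For $x_i:=\gamma_1(ih)$, $0\le i\le N$, pick
$y_i\in\gamma_2$ with $|x_i-y_i|\le h/16$ and $y_N=y_0$.

We have $|y_{i+1}-y_i|<2h\le\ell/2$. By \eqref{B}, an arc of $\gamma_2$ of length less than $4h\le\kappa\ell$ leads from
$y_i$ to $y_{i+1}$. Let $\eta$ traverse this arc with constant speed, necessarily less than $4$, during
$[ih,(i+1)h]$. On this interval the means of $\eta'$ and $\gamma_1'$ are $(y_{i+1}-y_i)/h$ and $(x_{i+1}-x_i)/h$, which
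differ by at most $\frac18$. Therefore
\[
|\eta'-\gamma_1'|\le\frac4{40}+\frac18+\frac1{40}=\frac14
\qquad\text{and}\qquad
|\eta-\gamma_1|\le\frac h{16}+\frac h4\le\frac\ell8 .
\]
By Lemma~\ref{lem:isotopy}, $\eta$ is a simple closed curve, ambient isotopic to $\gamma_1$. It is contained in the
simple closed curve $\gamma_2$. Since a circle does not embed in an interval, $\eta$ and $\gamma_2$ have the same image.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGRM}
S.~Blatt, A.~Gilsbach, P.~Reiter, and H.~von der Mosel.
Stability of knot equivalence at low regularity, and symmetric critical knots for the M\"obius energy, 2025.
arXiv:2512.02998.

\bibitem{BR-tp}
S.~Blatt and P.~Reiter.
Regularity theory for tangent-point energies: The non-degenerate sub-critical case.
\emph{Adv. Calc. Var.}, 8:93--116, 2015. arXiv:1208.3605.

\bibitem{BR-menger}
S.~Blatt and P.~Reiter.
Towards a regularity theory for integral Menger curvature.
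\emph{Ann. Acad. Sci. Fenn. Math.}, 40:149--181, 2015. arXiv:1308.2499.

\bibitem{campanato}
S.~Campanato.
Propriet\`a di h\"olderianit\`a di alcune classi di funzioni.
\emph{Ann. Scuola Norm. Sup. Pisa (3)}, 17:175--188, 1963.

\bibitem{DS}
E.~Denne and J.~M. Sullivan.
Convergence and isotopy type for graphs of finite total curvature.
In \emph{Discrete Differential Geometry}, volume 38 of \emph{Oberwolfach Seminars}, pages 163--174. Birkh\"auser, 2008.

\bibitem{DoS}
A.~Dohmen and S.~Scholtes.
A sharp lower bound for integral Menger curvature, 2026. arXiv:2610.15981.

\bibitem{DD}
E.~D\"ohrer and A.~Dohmen.
A Fenchel theorem for the Gauss maps and uniqueness of minimizers of nonlocal curvature energies, 2026.
arXiv:2604.02042.

\bibitem{GM}
O.~Gonzalez and J.~H. Maddocks.
Global curvature, thickness, and the ideal shapes of knots.
\emph{Proc. Natl. Acad. Sci. USA}, 96:4769--4773, 1999.

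\bibitem{kampschulte}
M.~L. Kampschulte.
The symmetrized tangent-point energy. Master's thesis, RWTH Aachen University, 2012. Cited after \cite{SSM}.

\bibitem{KSM}
S.~Kolasi\'nski, P.~Strzelecki, and H.~von der Mosel.
Compactness and isotopy finiteness for submanifolds with uniformly bounded geometric curvature energies, 2015.
arXiv:1504.04538.

\bibitem{mcshane}
E.~J. McShane.
Extension of range of functions. \emph{Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem{ohara}
J.~O'Hara.
\emph{Energy of Knots and Conformal Geometry}. World Scientific, 2003.

\bibitem{double}
P.~Strzelecki, M.~Szuma\'nska, and H.~von der Mosel.
A geometric curvature double integral of Menger type for space curves.
\emph{Ann. Acad. Sci. Fenn. Math.}, 34:195--214, 2009.

\bibitem{triple}
P.~Strzelecki, M.~Szuma\'nska, and H.~von der Mosel.
Regularizing and self-avoidance effects of integral Menger curvature.
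\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 9:145--187, 2010.

\bibitem{SSM}
P.~Strzelecki, M.~Szuma\'nska, and H.~von der Mosel.
On some knot energies involving Menger curvature, 2012. arXiv:1209.1527.

\bibitem{single}
P.~Strzelecki and H.~von der Mosel.
On rectifiable curves with $L^p$-bounds on global curvature: Self-avoidance, regularity, and minimizing knots.
\emph{Math. Z.}, 257:107--130, 2007.

\bibitem{tp}
P.~Strzelecki and H.~von der Mosel.
Tangent-point self-avoidance energies for curves.
\emph{J. Knot Theory Ramifications}, 21(5), 2012. arXiv:1006.4566.

\bibitem{survey}
P.~Strzelecki and H.~von der Mosel.
Menger curvature as a knot energy. \emph{Phys. Rep.}, 530:257--290, 2013.

\bibitem{volkmann}
A.~Volkmann.
\emph{Free boundary problems governed by mean curvature}. PhD thesis, Freie Universit\"at Berlin, 2015.
Cited after \cite{DD}.

\end{thebibliography}

\end{document}
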